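\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}[1]{\underline{#1}\,}
\DeclareMathOperator{\Card}{Card}

\title{Nonsynchronized prefix codes\\ with a unique positive factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Perrin and Sch\"utzenberger predicts that every finite maximal prefix code $X$ of degree $d$ satisfies $\ul X-1=\ul L(\ul A-1)\ul T$ for finite sets $L,T$, where $T$ is a disjoint union of $d$ maximal prefix sets. We disprove it. On every alphabet with at least two letters and in every degree $d\ge 60$, we build an indecomposable finite maximal prefix code for which this equation forces $T$ to consist of the empty word alone. These codes are not left roots of birecurrent sets of finite type. This answers negatively a question of Dolce, Perrin, Restivo, Reutenauer and Rindone.
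\end{abstract}

\tableofcontents

\section{Introduction}

The degree of a finite maximal prefix code is the minimal rank of a word in its automaton, and the code is synchronized when its degree is $1$. It is an old problem to describe the finite maximal prefix codes which are not synchronized. Sch\"utzenberger conjectured that the indecomposable ones are bifix. Perrin~\cite{Perrin1977} found counterexamples, and his construction was developed by Vincent~\cite{Vincent1985}. Two weaker descriptions have been proposed since.

The first one is a factorization. Call \emph{positive factorization} of a code $X\subset A^+$ a pair $(L,T)$ of finite sets of words whose characteristic polynomials satisfy
\begin{equation}\label{eqFact}
\ul X-1=\ul L(\ul A-1)\ul T.
\end{equation}
Every finite maximal prefix code has a \emph{trivial} one, in which $L$ is its set of proper prefixes and $T=\{\varepsilon\}$. The conjecture of Perrin and Sch\"utzenberger (see \cite{PS1992} and the research problems in the appendix of~\cite{BPR}) is that a finite maximal prefix code of degree $d$ has a positive factorization in which $T$ is a disjoint union of $d$ maximal prefix sets. This holds for synchronized codes and for bifix codes. Its analogue with integer coefficients holds in general, since Reutenauer's theorem (\cite{Reutenauer1985}, see \cite[Chapter 14]{BPR}) provides $P,Q\in\Z\langle A\rangle$ such that
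\[
\ul X-1=P(\ul A-1)\bigl(d+Q(\ul A-1)\bigr).
\]
Factorizations arising from nonsynchronized codes are studied in \cite{Bruyere1989}, and the link between the degree and the number of factorizations in \cite{BDF1992}.

The second description is proposed by Dolce, Perrin, Restivo, Reutenauer and Rindone~\cite{DPRRR}. They prove that an indecomposable recognizable maximal prefix code which is not synchronized is the left root of a dense birecurrent set. For finite bifix codes and for Perrin's codes, this set can be chosen of finite type. They ask whether such a choice is possible whenever the code is finite \cite[Section 3.7]{DPRRR}.

We show that both descriptions fail, on the same codes.

\begin{maintheorem}
Let $A$ be a finite alphabet with at least two letters and let $d\ge60$. There is a finite maximal prefix code $X\subset A^+$ with the following properties.
\begin{enumerate}
\item[\rm(i)] It is indecomposable, its degree is $d$ and its group is the symmetric group.
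\item[\rm(ii)] Its only positive factorization is the trivial one.
\item[\rm(iii)] It is not the left root of a birecurrent set of finite type.
\end{enumerate}
\end{maintheorem}

Property (ii) is stronger than the failure of the conjecture, since it makes no assumption on the form of $T$. It shows that a finite maximal code with exactly one positive factorization need not be synchronized.

The commutative equivalence conjecture, and with it the factorization conjecture for general finite maximal codes, has recently been disproved by a counterexample of Gilburg, presented in~\cite{DGPR}. That code is not prefix, and it does not bear on the two questions considered here.

The idea of the construction is as follows. We attach to each two-sided sequence a set of positions at which cuts are allowed, in such a way that the two ends of an occurrence of $p=aaab$ are never both allowed. Two decodings started at these two ends can then be made to merge without lowering the degree. On the other hand, a nontrivial positive factorization must have both $\varepsilon$ and $p$ in $T$, and decodings started at distinct words of $T$ never merge.

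Section~\ref{secPrelim} fixes the terminology.

In Section~\ref{secAdmissible}, we define the allowed positions and the codes compatible with them, and we prove the exclusion property (Proposition~\ref{propExclusion}).

In Section~\ref{secCode}, we build the code $X$. We compute its degree and its group (Theorem~\ref{thmGroup}) and show that it is indecomposable (Theorem~\ref{thmIndec}). This gives (i).

Properties (ii) and (iii) are proved in Section~\ref{secMain} (Theorems~\ref{thmFact} and~\ref{thmFiniteType}).

\section{Preliminaries}\label{secPrelim}

Our general reference for codes and automata is~\cite{BPR}.

\subsection{Words and sequences}

Throughout, $A$ is a finite alphabet containing two distinct letters $a,b$, and $\varepsilon$ is the empty word.

By a \emph{sequence} we mean a family $x=(x_t)_{t\in\Z}$ of letters such that $x_t=a$ for all but finitely many $t$. For $t\le s$, set $x[t,s)=x_t\cdots x_{s-1}$. We say that this word \emph{starts} at $t$ and \emph{ends} at $s$. For a word $u$, let $\hat u$ be the sequence with $\hat u[0,|u|)=u$ and all other letters equal to $a$.

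\subsection{Prefix codes and automata}

A finite set $Y\subset A^+$ is a maximal prefix code if and only if every right infinite word has exactly one prefix in $Y$. For such a code and a sequence $x$, we define a map $Y_x:\Z\to\Z$ by the condition
\[
x[t,Y_x(t))\in Y.
\]
The product $YY'$ of two finite maximal prefix codes is again one, and $(YY')_x=Y'_x\circ Y_x$.

The \emph{literal automaton} of $Y^*$ has as states the proper prefixes of the words of $Y$. The state $q\cdot u$ is the unique state $q'$ such that $qu\in Y^*q'$. For a set $R$ of states, we write
\[
R\cdot u=\{q\cdot u\mid q\in R\},\qquad u\cdot R=\{q\mid q\cdot u\in R\}.
\]
Two states $q,q'$ are \emph{synchronizable} if $q\cdot u=q'\cdot u$ for some word $u$.

The \emph{rank} of a word is the size of its image, and the \emph{degree} of $Y$ is the least rank of a word. If $I$ is the image of a word of least rank, the \emph{group} of $Y$ consists of the permutations of $I$ induced by the words $u$ with $I\cdot u=I$. The minimal automaton of $Y^*$ gives the same degree and the same group \cite[Section 9.5]{BPR}.

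A maximal prefix code $X$ is \emph{indecomposable} if $A$ and $X$ are the only prefix codes $Y$ such that $X\subset Y^*$.

\subsection{Birecurrent sets}\label{secBirec}

We follow~\cite{DPRRR}. A nonempty recognizable set $S$ is \emph{recurrent} when its minimal automaton is strongly connected. Its \emph{left root} is then the prefix code formed by the labels of the first returns to the initial state. The set $S$ is \emph{birecurrent} when $S$ and its reversal $\tilde S$ are recurrent. It is of \emph{finite type} when, in addition, the left roots of $S$ and $\tilde S$ are both finite.

We shall use the following classical fact (see \cite[Proposition 3.1.1]{DPRRR}). Let $S$ be recognized by a trim deterministic automaton with set of terminal states $P$. Then the minimal automaton of $\tilde S$ has as states the nonempty sets $u\cdot P$ for $u\in A^*$. Its initial state is $P$, and the letter $c$ sends the state $R$ to $c\cdot R$.

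\subsection{Polynomials}

We write $\ul Y$ for the characteristic series of a set $Y$, and $(f,u)$ for the coefficient of a word $u$ in a series $f$. For $f\in\Z\langle A\rangle$ and $j\ge0$, define $fa^{-j}$ by $(fa^{-j},u)=(f,ua^j)$. Comparing coefficients gives
\begin{equation}\label{eqQuotient}
(fg)a^{-d}=f\,(ga^{-d})+\sum_{j=1}^{d}(g,a^{d-j})\,fa^{-j}.
\end{equation}
The ring $\Z\langle A\rangle$ has no zero divisors. Hence the homogeneous component of highest degree of a product is the product of those of its factors.

\section{Admissible codes}\label{secAdmissible}

In this section, we introduce the positions at which a sequence may be cut. The following notation is kept until the end of the paper:
\[
p=aaab,\qquad C=abA,\qquad D=Ap,\qquad K=C\cup D,
\]
\[
H=\{\varepsilon\}\cup C\cup D\cup CD.
\]
Thus $\ul H=(1+\ul C)(1+\ul D)$. This polynomial plays the part of the factor $1+w$ in Perrin's construction (see \cite[Section 3.4]{DPRRR}).

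The words of $C$ have length $3$ and those of $D$ have length $5$. The second letter and the next to last letter are equal to $b$ in a word of $C$, and to $a$ in a word of $D$. Hence $K$ is a bifix code.

\subsection{Allowed positions}

For a sequence $x$, define the set $\Omega(x)\subset\Z$ of \emph{allowed positions} from left to right by the rule
\begin{equation}\label{eqOmega}
s\notin\Omega(x)\iff x[t,s)\in H\ \text{ for some $t\in\Omega(x)$ with $t<s$}.
\end{equation}
This is a valid recursion, because every nonempty word of $H$ contains $b$, so that all positions far enough to the left are allowed. The definition commutes with shifts and has two immediate consequences.
\begin{enumerate}
\item[(A1)] Whether $s$ is allowed depends only on the letters $x_t$ with $t<s$.
\item[(A2)] If no word of $K$ ends at $s$, then $s$ is allowed. In particular, $\Omega(\hat u)$ contains all $s\le0$.
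\end{enumerate}

\begin{example}
One has $\Omega(\hat p)=\Z\setminus\{4,5\}$ and $\Omega(\widehat{pbp})=\Z\setminus\{4,5,10\}$. In the second sequence, the first occurrence of $p$ starts at an allowed position and ends at a forbidden one. The second occurrence does the opposite.
\end{example}

A finite maximal prefix code $Y$ is \emph{admissible} if, for every sequence $x$, the map $Y_x$ restricts to a permutation of $\Omega(x)$. A product of admissible codes is admissible.

\subsection{A family of admissible codes}

We start with the classical construction of a maximal bifix code from its kernel and its degree \cite[Chapter 6]{BPR}. We include the proof because we need bounds on the lengths.

For a word $u$, let $\nu(u)$ be $|u|$ minus the number of occurrences of words of $K$ in $u$. For $m\ge5$, let $Z'_m$ be the set of words $u$ with $\nu(u)=m$ which have no prefix and no suffix in $K$. Set $Z_m=K\cup Z'_m$.

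\begin{proposition}\label{propZ}
The set $Z_m$ is a finite maximal prefix code and a finite maximal suffix code. Every $u\in Z'_m$ satisfies $m\le|u|\le2m$.
\end{proposition}
\begin{proof}
Assign to each occurrence of a word of $C$ its first two letters, and to each occurrence of a word of $D$ its second and third letters. The former pairs are occurrences of $ab$, and the latter are the first halves of occurrences of $aaab$. So all these pairs are disjoint, and $|u|/2\le\nu(u)\le|u|$ for every word $u$. This gives the bounds.

Let $c$ be a letter. Since $K$ is a suffix code, $\nu(uc)-\nu(u)$ is $0$ if $uc$ has a suffix in $K$ and is $1$ otherwise. Thus a proper prefix $u$ of a word of $Z'_m$ has $\nu(u)<m$, and it is not in $Z_m$. The words of $Z'_m$ are too long to be proper prefixes of words of $K$. Hence $Z_m$ is a prefix code. If a right infinite word has no prefix in $K$, its shortest prefix $u$ with $\nu(u)=m$ is in $Z'_m$. Hence $Z_m$ is maximal prefix. The argument for suffixes is symmetric.
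\end{proof}

Over the alphabet $Z_m$, the set $H$ is finite and prefix-closed. Therefore
\[
W_m=HZ_m\setminus H
\]
is a finite maximal prefix code over $Z_m$, with $H$ as its set of proper prefixes. It is thus also a finite maximal prefix code over $A$. The lengths of its words lie between $5$ and $2m+8$, and
\begin{equation}\label{eqW}
CC\subset W_m,\qquad HZ'_m\subset W_m,\qquad c^m\in Z'_m\ \text{ for every $c\in A$}.
\end{equation}

\begin{proposition}\label{propW}
The code $W_m$ is admissible for every $m\ge5$. Moreover, for every sequence $x$ and every $s\in\Z$, there is exactly one $t\in\Omega(x)$ such that $t\le s$ and $x[t,s)\in H$.
\end{proposition}
\begin{proof}
By Proposition~\ref{propZ}, the map $(Z_m)_x$ is a permutation of $\Z$. Each of its orbits cuts $x$ into words of $Z_m$, which are equal to $a^m$ far to the left. Since $a^m\in W_m$, we can group these words from left to right into words of $W_m$. Let $\Omega'$ be the set of cut points obtained in this way from all orbits. It is permuted by $(W_m)_x$.

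Let $s\in\Z$. Since $H\subset Z_m^*$, any $t$ with $x[t,s)\in H$ lies in the orbit of $s$. Since $H$ is the set of proper prefixes of $W_m$ over $Z_m$, exactly one such $t$ is in $\Omega'$, namely the last cut point $t\le s$ of this orbit. Consequently $\Omega'$ satisfies the rule~\eqref{eqOmega}, and $\Omega'=\Omega(x)$.
\end{proof}

We call this position $t$ the \emph{anchor} of $s$. It equals $s$ exactly when $s$ is allowed.

\subsection{An exclusion property}

An occurrence $x[i,i+4)=p$ is called \emph{special} if $x[i-5,i-1)=p$, and \emph{ordinary} otherwise. The next statement shows that one of its two ends is always forbidden. It is important for what follows that the five preceding letters suffice to point to a forbidden end.

\begin{proposition}\label{propExclusion}
Assume that $x[i,i+4)=p$. If this occurrence is ordinary, then $i+4\notin\Omega(x)$. If it is special, then $i\notin\Omega(x)$.
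\end{proposition}
\begin{proof}
In the ordinary case, let $t$ be the anchor of $i-1$. The word $x[t,i-1)$ is in $H$ and does not end with $p$, so it is in $\{\varepsilon\}\cup C$. Then $x[t,i+4)\in D\cup CD$, and $i+4\notin\Omega(x)$.

In the special case, $x[i-5,i-3)=aa$. No word of $K$ ends with $aa$, so $i-3$ is allowed by (A2). Since $x[i-3,i)\in C$, we get $i\notin\Omega(x)$.
\end{proof}

\section{A construction of indecomposable codes}\label{secCode}

In this section, we obtain the code $X$ by modifying a product of the codes $W_m$. Fix $d\ge60$ and set
\[
W=W_5,\qquad V=W^{10}W_{d-55},\qquad F=WV.
\]
These three codes are admissible. The words of $W$ have length between $5$ and $18$, those of $V$ have length at least $55$, and those of $F$ at least $60$. We also set
\[
w=abb\in C.
\]
Since $F$ is a product of twelve codes $W_m$ whose indices add up to $d$, Equation~\eqref{eqW} gives
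\begin{equation}\label{eqF}
Hc^d\subset F\ \text{ for every $c\in A$},\qquad w^{24}\in F.
\end{equation}

\subsection{A permutation of the allowed positions}

A \emph{site} of a sequence $x$ is an integer $i$ such that $x[i,i+31)=a^3b^{28}$. Its \emph{type}, ordinary or special, is that of the occurrence of $p$ starting at $i$. Set $s_1=i$ and $s_2=i+4$. For $k=1,2$, let $y_k$ be the anchor of $s_k$, and let $z_k$ be the allowed position such that $W_x(z_k)=y_k$. We call $y_1,z_1,y_2,z_2$ the \emph{points} of the site.

These points lie in the interval $[i-26,i+4]$. Two occurrences of $a^3b^{28}$ cannot overlap, so distinct sites differ by at least $31$ and have no point in common.

\begin{proposition}\label{propSite}
The four points of a site $i$ are distinct. One has $z_1,z_2\le i-5$, and either $y_2=s_2$ or $y_2<i$. Moreover, for $k=1,2$,
\begin{equation}\label{eqDefault}
F_x(y_k)=F_x(s_k),\qquad F_x(z_k)=V_x(s_k).
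\end{equation}
\end{proposition}
\begin{proof}
No word of $K$ is a prefix of $aaabb$ or of $b^5$. Hence the word of $Z_5$ starting at $s_k$ is in $Z'_5$. In particular $s_1<s_2<(Z_5)_x(s_1)$, so $s_1$ and $s_2$ lie in different orbits of $(Z_5)_x$. Since $z_k<y_k$ are both in the orbit of $s_k$, the four points are distinct.

As $HZ'_5\subset W$, we have $W_x(y_k)=W_x(s_k)$. Both $F$ and $V$ have $W$ as first factor. Thus $F_x(y_k)=F_x(s_k)$ and $F_x(z_k)=V_x(y_k)=V_x(s_k)$.

Clearly $z_1\le y_1-5\le i-5$. The word of $Z_5$ ending at $s_2$ is in $D$. If $y_2\ne s_2$, it follows that $y_2\le i-1$ and $z_2\le i-6$. If $y_2=s_2$, then $x[z_2,s_2)$ is in $HD\setminus H=DD\cup CDD$, and again $z_2\le i-6$.
\end{proof}

We define a map $\Phi_x$ on $\Omega(x)$. If $t$ is not a point of a site, we set $\Phi_x(t)=F_x(t)$. On the points of a site, $\Phi_x$ is given by Table~\ref{tablePhi}. The four rows cover all cases, by Proposition~\ref{propExclusion}.

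\begin{table}[hbt]
\[
\begin{array}{l|c|c||c|c|c|c}
\text{type}&y_1=s_1&y_2=s_2&\Phi_x(y_1)&\Phi_x(z_1)&\Phi_x(y_2)&\Phi_x(z_2)\\\hline
\text{ordinary}&\text{yes}&\text{no}&F_x(s_2)&V_x(s_1)&F_x(s_1)&V_x(s_2)\\
\text{ordinary}&\text{no}&\text{no}&V_x(s_1)&F_x(s_2)&F_x(s_1)&V_x(s_2)\\
\text{special}&\text{no}&\text{no}&V_x(s_1)&V_x(s_2)&F_x(s_1)&F_x(s_2)\\
\text{special}&\text{no}&\text{yes}&V_x(s_1)&V_x(s_2)&F_x(s_2)&F_x(s_1)
\end{array}
\]
\caption{The map $\Phi_x$ on the points of a site.}\label{tablePhi}
\end{table}

By~\eqref{eqDefault}, each row is a rearrangement of the images of the four points under $F_x$. Since $F$ is admissible, \emph{$\Phi_x$ is a permutation of $\Omega(x)$}.

The table also has the following property, for $k=1,2$.
\begin{enumerate}
\item[$(*)$] The formula for $\Phi_x(y_k)$ depends only on whether $y_k=s_k$. The formula for $\Phi_x(z_k)$ depends only on whether $y_k=s_k$ and on the type of the site.
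\end{enumerate}
This allows one to compute $\Phi_x(t)$ without looking to the left of $t$.

\begin{proposition}\label{propCausal}
Let $x,x'$ be sequences, let $t\in\Omega(x)\cap\Omega(x')$ and let $s=\Phi_x(t)$. Then $s\ge t+55$. If $x[t,s)=x'[t,s)$, then $\Phi_{x'}(t)=s$.
\end{proposition}
\begin{proof}
Say that $t$ is \emph{active} in $x$ if it is a point of a site $i\ge t$. By Proposition~\ref{propSite}, a point of a site fails to be active only when it is $y_2=s_2$, and the table sends this point to $F_x(s_2)$. So $s=F_x(t)\ge t+60$ if $t$ is not active. If $t$ is active with site $i$, then $s\ge i+55\ge t+55$.

Let $i\ge t$ be a site. Since $t$ is allowed, we have $t=y_k$ if and only if $x[t,s_k)\in H$, and then $y_k=s_k$ if and only if this word is empty. Likewise $t=z_k$ if and only if $x[t,s_k)\in WH$, and then $y_k=s_k$ if and only if this word is in $W$. When $t=z_k$, we have $t\le i-5$, so the type of the site can be read in $x[t,i)$. In view of $(*)$, the word $x[t,i+31)$ therefore determines whether $i$ is a site having $t$ as a point and, if so, which formula of the table applies to $t$.

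Assume now that $x[t,s)=x'[t,s)$.

Suppose first that $t$ is active in $x$, with site $i$. Since $s\ge i+31$, it is active in $x'$ with the same site and the same formula. This formula says that $s=F_x(s_k)$ or $s=V_x(s_k)$ for some $k$. As $s_k\ge t$, we have $x[s_k,s)=x'[s_k,s)$, and thus $\Phi_{x'}(t)=s$.

Suppose next that $t$ is not active in $x$. If it were active in $x'$ with site $i$, we would have $i+31\le t+57<s$, and $t$ would be active in $x$. Hence $\Phi_{x'}(t)=F_{x'}(t)=F_x(t)=s$.
\end{proof}

\subsection{The code}

We now define
\[
X=\{x[t,\Phi_x(t))\mid x\text{ is a sequence and }t\in\Omega(x)\}.
\]

\begin{proposition}\label{propX}
The set $X$ is an admissible finite maximal prefix code, and its words have length at least $55$. It contains
\begin{enumerate}
\item[\rm(i)] every word of $F$ without the factor $a^3b^{28}$, and in particular the words $c^d$ for $c\in A$, the words of $Ha^d$ and the word $w^{24}$;
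\item[\rm(ii)] the words $pb^d$ and $w^3pb^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
The construction commutes with shifts, so we may take $t=0$ in the definition of $X$. Proposition~\ref{propCausal} then gives the bound on the lengths and shows that $X$ is a prefix code. It is finite because $\Phi_x(t)-t$ is bounded. For every word $u$ we have $0\in\Omega(\hat u)$, so some word of $ua^*$ has a prefix in $X$. Hence $X$ is maximal prefix. Since $X_x=\Phi_x$ on $\Omega(x)$, it is admissible.

If $u\in F$ has no factor $a^3b^{28}$, then $\hat u$ has no site $i\ge0$. So $0$ is not active and $\Phi_{\hat u}(0)=|u|$. With~\eqref{eqF}, this proves (i).

Let $x=\hat u$ with $u=pb^d$. Then $0$ is an ordinary site with $y_1=s_1=0$. The first row of the table gives $\Phi_x(0)=F_x(4)=4+d=|u|$.

Let $x=\hat u$ with $u=w^3pb^d$. Then $9$ is a site, which is ordinary since $x[4,8)=bbab$. As $w^2\in W$ and $w\in H$, we have $z_1=0$ and $y_1=6$. The second row gives $\Phi_x(0)=F_x(13)=13+d=|u|$.
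\end{proof}

From now on, we work in the literal automaton of $X^*$. We denote by $J$ its set of states, which contains all words of length less than $55$. We set
\[
I=\{a^j\mid 0\le j<d\}
\]
and we fix a multiple $n$ of $d$ larger than the length of every word of $X$. The letter $a$ permutes $I$ cyclically. The word $a^n$ maps $J$ onto $I$ and fixes $I$ pointwise.

\begin{proposition}\label{propSeparate}
Let $q\in J$, and let $t\in\Omega(\hat q)$ be such that $t\ne0$ and $t\le|q|$. If $q'=\hat q[t,|q|)$ is in $J$, then $q$ and $q'$ are not synchronizable.
\end{proposition}
\begin{proof}
Otherwise there is a word $v$ such that $qv,q'v\in X^*$. Let $x=\widehat{qv}$. By (A1) and (A2), both $0$ and $t$ are in $\Omega(x)$. They lie in the same orbit of the permutation $\Phi_x$, namely that of $|qv|$. But $q,q'\in J$ implies that $\Phi_x(0)$ and $\Phi_x(t)$ exceed $|q|$. So each of $0$ and $t$ is the last element of this orbit not exceeding $|q|$, a contradiction.
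\end{proof}

\begin{proposition}\label{propClass}
For $q\in J$, one has
\[
q\in H\iff qa^d\in X\iff q\cdot a^n=\varepsilon.
\]
\end{proposition}
\begin{proof}
The implications from left to right follow from Proposition~\ref{propX}. Assume that $q\cdot a^n=\varepsilon$. Let $t$ be the anchor of $|q|$ in $\hat q$ and let $h=\hat q[t,|q|)$. Since $h\in H$, we have $h\cdot a^n=\varepsilon$. Thus $q$ and $h$ are synchronizable, and Proposition~\ref{propSeparate} forces $t=0$. So $q=h\in H$.
\end{proof}

\subsection{Degree, group and indecomposability}

\begin{theorem}\label{thmGroup}
Every word acts injectively on $I$. The code $X$ has degree $d$, and its group is the symmetric group on $I$.
\end{theorem}
\begin{proof}
In the constant sequence $\hat\varepsilon$, all positions are allowed. By Proposition~\ref{propSeparate}, two distinct elements of $I$ are therefore not synchronizable. Since $J\cdot a^n=I$, the degree is $d$.

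Consider the words $u=a^nb^{28}a^n$ and $u'=a^nb^{27}a^{n+1}$. They have the same length and both permute $I$. Set $x=\hat u$ and $x'=\widehat{u'}$. The words of $K$ have the same two occurrences in $x$ and in $x'$, namely $aaaab$ starting at $n-4$ and $abb$ starting at $n-1$. The allowed positions and the maps associated with $Z_m$ and $W_m$ depend only on these occurrences. Hence $\Omega(x)=\Omega(x')$ and $F_x=F_{x'}$.

The sequence $x'$ has no site. The only site of $x$ is $n-3$. It is ordinary, with $y_1=s_1=n-3$ and $y_2=n-4$. By~\eqref{eqDefault} and the first row of the table, $\Phi_x$ is obtained from $\Phi_{x'}$ by exchanging the images of $n-3$ and $n-4$.

For $0\le j<d$, we have $a^j\cdot u=a^{|u|-t}$, where $t$ is the last element not exceeding $|u|$ in the orbit of $-j$ under $\Phi_x$. The same holds for $u'$ and $\Phi_{x'}$. Up to position $n$, these orbits consist of the integers congruent to $-j$ modulo $d$. Therefore
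\[
a^3\cdot u=a^4\cdot u',\qquad a^4\cdot u=a^3\cdot u',\qquad a^j\cdot u=a^j\cdot u'\quad(j\ne3,4).
\]
So the group contains the transposition of $a^3$ and $a^4$. Together with the cycle induced by $a$, this transposition generates the symmetric group.
\end{proof}

The next proof uses a stable equivalence and the words $c^d$, as in \cite[Section 3.7]{DPRRR}.

\begin{theorem}\label{thmIndec}
The code $X$ is indecomposable.
\end{theorem}
\begin{proof}
Let $Y$ be a prefix code such that $X\subset Y^*$. Every right infinite word has a prefix in $X$, whose first factor in $Y$ is its only prefix in $Y$. Hence $Y$ is a maximal prefix code, and each of its words is a prefix of a word of $X$.

For $q,q'\in J$, write $q\equiv q'$ if these words lead from $\varepsilon$ to the same state in the literal automaton of $Y^*$. Since $X\subset Y^*$, the relation $q\equiv q'$ implies $q\cdot v\equiv q'\cdot v$ for every word $v$. By Theorem~\ref{thmGroup}, the restriction of $\equiv$ to $I$ either has a single class or is the equality.

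Assume that it has a single class, and let $c\in A$. Since $c^d\in X$ and $c^n$ is injective on $I$, we have $I\cdot c^n=\{c^j\mid0\le j<d\}$. Thus $c\equiv\varepsilon$, which means that $c\in Y$. So $Y=A$.

Assume that it is the equality and that $Y\ne X$. Then there is a word $h\in Y\cap J$. It is nonempty and $h\equiv\varepsilon$. For every word $v$, the states $h\cdot va^n$ and $\varepsilon\cdot va^n$ are equivalent elements of $I$, so they are equal. Taking $v=\varepsilon$, we get $h\in H$ by Proposition~\ref{propClass}. In particular $hw\in J$. Taking $v=w$, we get $hw\in H$ in the same way. This is impossible, because the words of $H$ of length more than $3$ end with $aab$. So $Y=X$.
\end{proof}

\section{Factorizations and birecurrent sets}\label{secMain}

In this section, we prove the last two assertions of the Main Theorem.

\subsection{Positive factorizations}

\begin{theorem}\label{thmFact}
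If $L,T$ are finite sets such that $\ul X-1=\ul L(\ul A-1)\ul T$, then $T=\{\varepsilon\}$ and $L=J$.
\end{theorem}
\begin{proof}
The constant terms show that $\varepsilon\in L\cap T$. Inverting $1-\ul X=\ul L(1-\ul A)\ul T$ in the ring of series, we obtain
\begin{equation}\label{eqUnique}
\ul T\,\ul X^*\ul L=\ul A^*.
\end{equation}
In other words, every word has exactly one factorization in $TX^*L$.

Set $L_0=L\cap a^*$, $T_0=T\cap a^*$ and $k=\Card(T_0)$. Keeping only the powers of $a$ in~\eqref{eqFact}, we find
\[
\ul{L_0}\,\ul{T_0}=1+a+\cdots+a^{d-1}.
\]
Thus $L_0,T_0\subset I$ and $\Card(L_0)=d/k$. We distinguish three cases.

\medskip\noindent
\emph{Case 1: $k=1$.} Then $I\subset L$. For every $t\in T$, the word $ta^n$ belongs both to $X^*I$ and to $tX^*$. By~\eqref{eqUnique}, $t=\varepsilon$. So $T=\{\varepsilon\}$, and $L=J$ because $\ul X-1=\ul J(\ul A-1)$.

\medskip\noindent
\emph{Case 2: $1<k<d$.} Choose distinct $a^j,a^{j'}\in T_0$ and distinct $l,l'\in L_0$. The states $\varepsilon\cdot a^{d-j}$ and $\varepsilon\cdot a^{d-j'}$ are distinct elements of $I$. By Theorem~\ref{thmGroup}, some word $v$ sends them to $l$ and $l'$. Then $a^dv\in a^jX^*l\cap a^{j'}X^*l'$, which contradicts~\eqref{eqUnique}.

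\medskip\noindent
\emph{Case 3: $k=d$.} Then $T_0=I$. We first prove that $L=H$.

Set $g=(\ul A-1)\ul T$ and $M=\ul Ta^{-d}$. The part of $g$ supported by $a^*$ is $a^d-1$. Since $a^{d-1}\in T$, Equation~\eqref{eqQuotient} gives $ga^{-d}=1+(\ul A-1)M$. By Proposition~\ref{propClass}, we have $(\ul X-1)a^{-d}=\ul H$. Applying~\eqref{eqQuotient} to $\ul X-1=\ul Lg$, we get
\[
\ul H=\ul L\bigl(1+(\ul A-1)M\bigr)-\ul La^{-d}.
\]
The polynomial $1+(\ul A-1)M$ is not zero. So the first term on the right has degree at least $\deg\ul L$, while the second has smaller degree. It follows that $\deg\ul L\le\deg\ul H=8<d$. Hence $\ul La^{-d}=0$ and
\begin{equation}\label{eqH}
\ul H=\ul L\bigl(1+(\ul A-1)M\bigr).
\end{equation}

Substitute a variable $\xi$ for $a$, $1-\xi$ for $b$ and $0$ for the other letters. Then $\ul A-1$ vanishes, so $\ul L$ has the same image as $\ul H$, namely
\[
\bigl(1+\xi(1-\xi)\bigr)\bigl(1+\xi^3(1-\xi)\bigr).
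\]
Thus $\deg\ul L\ge6$. Suppose that $M\ne0$. The components of highest degree in~\eqref{eqH} give
\[
ab\,\ul A\,\ul A\,aaab=L'\,\ul A\,M'
\]
with $L',M'$ homogeneous and $\deg L'\in\{6,7\}$. On the right, every letter occurs in position $\deg L'+1$ of some word. On the left, all words have the same seventh letter and the same eighth letter. This contradiction shows that $M=0$ and $L=H$.

Now $p$ has no nonempty suffix in $H$, and it is shorter than every word of $X$. Its factorization in $TX^*H$ therefore shows that $p\in T$. By Proposition~\ref{propX}, both $b^d$ and $pb^d$ are in $X$. So $pb^d$ has the two factorizations
\[
(\varepsilon,\;pb^d,\;\varepsilon)\qquad\text{and}\qquad(p,\;b^d,\;\varepsilon)
\]
in $TX^*L$. This contradicts~\eqref{eqUnique}.
\end{proof}

A disjoint union of $d\ge2$ maximal prefix sets is not reduced to $\{\varepsilon\}$. Thus Theorems~\ref{thmGroup} and~\ref{thmFact} disprove the conjecture of Perrin and Sch\"utzenberger.

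\subsection{Birecurrent sets of finite type}

By \cite[Theorem 3.7.1]{DPRRR} and Theorem~\ref{thmIndec}, the code $X$ is the left root of some dense birecurrent set. We show that no such set is of finite type.

\begin{theorem}\label{thmFiniteType}
The code $X$ is not the left root of a birecurrent set of finite type.
\end{theorem}
\begin{proof}
Suppose that $X$ is the left root of such a set $S$. Then $S=X^*P$ with $P=S\cap J$, so the literal automaton with terminal set $P$ recognizes $S$. We have $P\ne\emptyset$. We also have $P\ne J$, since the left root of $A^*$ is $A$.

Let $\mathcal B$ be the minimal automaton of $\tilde S$, described as in Section~\ref{secBirec}. It is strongly connected, and the first returns to its initial state $P$ are finite in number. Hence every cycle of $\mathcal B$ goes through $P$, and so does every long enough path.

\medskip\noindent
\emph{Step 1: the form of $P$.} Let $q\in P$. The set $(a^nq)\cdot P$ contains $\varepsilon$, so it is a state of $\mathcal B$. By strong connectivity, $P=(ua^nq)\cdot P$ for some word $u$. For every word $v$, the word $vua^n$ permutes $I$ by Theorem~\ref{thmGroup}, and thus sends some state to $\varepsilon$. This state belongs to $v\cdot P$. So all sets $v\cdot P$ are nonempty, and $\mathcal B$ is complete.

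In particular, some cycle of $\mathcal B$ is labeled by a power of $a$. Hence $P=a^j\cdot P$ for arbitrarily large $j$, which has the following consequence.
\begin{equation}\label{eqSat}
\text{If $q\cdot a^n=q'\cdot a^n$, then $q\in P\iff q'\in P$.}
\end{equation}
Every state has the same image under $a^n$ as some element of $I$. So both $I\cap P$ and $I\setminus P$ are nonempty.

\medskip
Since $w^{24}\in X$, the states $q_j=\varepsilon\cdot w^j$ can be indexed by $j\in\Z/24\Z$, and $q_j\cdot w=q_{j+1}$. Say that a set $R\subset J$ \emph{isolates} the index $j$ if one of the sets $R$, $J\setminus R$ contains $q_j$, while the other contains both $q_{j-1}$ and $q_{j+1}$.

\medskip\noindent
\emph{Step 2: for $v\in\{\varepsilon,a,ab\}$, the set $v\cdot P$ isolates no index.} Let $r\ge0$. By~\eqref{eqW}, every $W_m$ contains $CC$, $a^m$ and $Ca^m$. Hence there is an integer $e$ such that
\[
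(C^{2r}\cup C^{2r+1})\,a^e\subset F^*.
\]
Indeed, one takes $r$ factors in $CC$, then one factor in $\{a^m\}\cup Ca^m$ for the appropriate $m$, and then powers of $a$ until the number of factors is a multiple of twelve. These words have no factor $b^{28}$, so they are in $X^*$ by Proposition~\ref{propX}. Thus all states $\varepsilon\cdot u$ with $u\in C^{2r}\cup C^{2r+1}$ have the same image under $a^e$.

Since $a$ permutes $I$, two states having the same image under some power of $a$ have the same image under $a^n$. Now $w^j\in C^j$ and $w^jaba\in C^{j+1}$. Therefore
\begin{align*}
q_{2r}\cdot va^n&=q_{2r+1}\cdot va^n&&\text{for $v\in\{\varepsilon,a\}$ and $r\ge0$},\\
q_{2r-1}\cdot va^n&=q_{2r}\cdot va^n&&\text{for $v=ab$ and $r\ge1$}.
\end{align*}
By~\eqref{eqSat}, each $q_j$ lies on the same side of $v\cdot P$ as one of $q_{j-1},q_{j+1}$.

\medskip\noindent
\emph{Step 3: some state of $\mathcal B$ isolates the index $0$.} Since $w^2\in W$ and $W$ is admissible, the multiples of $6$ between $0$ and $3j$ are allowed in $\widehat{w^j}$. By Proposition~\ref{propSeparate}, no two of the states $q_1,q_3,q_{23}$ are synchronizable. On the other hand, Proposition~\ref{propX}(ii) gives $q_0\cdot pb^d=q_3\cdot pb^d$. So the word $pb^da^n$ sends $q_0,q_1,q_{23}$ to three distinct elements of $I$.

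The sets $I\cap P$ and $I\setminus P$ are nonempty, and one of them has at least two elements. By Theorem~\ref{thmGroup}, there is a word $u$ such that $pb^da^nu$ sends $q_1,q_{23}$ into this set and $q_0$ into the other. Then $R=(pb^da^nu)\cdot P$ isolates $0$.

\medskip\noindent
\emph{Conclusion.} As $y$ runs through the suffixes of the powers of $w$ by increasing length, the sets $y\cdot R$ form an infinite path in $\mathcal B$. So $y\cdot R=P$ for one of these words $y$. Choose $v\in\{\varepsilon,a,ab\}$ and $j\ge0$ such that $vy=w^j$. Then $v\cdot P=w^j\cdot R$ isolates the index $-j$. This contradicts Step~2.
\end{proof}

The proof of the Main Theorem is now complete. We have not tried to optimize the bound $60$, and we leave open the least degree of a counterexample. In particular, does the conjecture of Perrin and Sch\"utzenberger hold in degree $3$?

\end{document}
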